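\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{stat}[thm]{Statement}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\N{{\mathbb N}}
\def\F{{\mathcal F}}
\def\R{{\mathcal R}}
\def\1{{\mathbbm 1}}

\title{A short proof that deterministic sequences destroy {CPE}-normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a shift-invariant measure $\mu$ on sequences over a finite or countable alphabet. A set $S=\{s_1<s_2<\cdots\}\subset\N$ \emph{destroys $\mu$-normality} if $(x_1,x_2,\dots)$ and $(x_{s_1},x_{s_2},\dots)$ are never both generic for $\mu$. Abrams and Downarowicz proved that every non-superficial deterministic set has this property when $\mu$ has completely positive entropy (CPE) and is not i.i.d. We give a short proof of their theorem in full generality. Instead of looking for a block with the wrong frequency, we consider the dependence $d_n$ between the first symbol and the symbols from position $n$ onward. If normality survives, then $d_n\le d_{n+1}$. Over a finite alphabet CPE gives $d_n\to0$, so the symbols are independent. The countable case follows by merging symbols.
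\end{abstract}

\maketitle

\section{Introduction}

A sequence of decimal digits is \emph{normal} if each block of length $k$ has frequency $10^{-k}$ in it. Wall~\cite{Wa} showed that a normal sequence stays normal when it is read along an arithmetic progression. By the work of Weiss~\cite{We} and Kamae~\cite{Ka}, the sets of positive lower density that can take the place of progressions here are exactly the deterministic ones. Continued fractions behave in the opposite way: Heersink and Vandehey~\cite{HV} proved that a sequence generic for the Gauss measure is not generic for it along any progression of difference at least $2$. Abrams and Downarowicz~\cite{AD} found the general fact behind this example (the terms are explained in Sections~\ref{sec prelim} and~\ref{sec results}):

\begin{stat}
Non-superficial deterministic sets destroy normality for all measures with completely positive entropy (CPE), other than the i.i.d.\ ones.
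\end{stat}

Their proof, the only one we know of, exhibits a pattern whose frequency drops along the given set $S$. They take the least $k$ for which $k$-wise independence fails and consider all ways of inserting gaps into a suitable block of length $k$. Using mixing of all orders and a partial order on the vectors of gaps, they find a pattern whose measure decreases under any further spreading \cite[Lemma~13]{AD}. They then match the blocks of $\1_S$ with vectors of gaps, and bound the frequency of the pattern along $S$ after cutting off the long gaps.

In this paper we show that no pattern has to be found. The reason is easiest to see in a model case. Suppose that a stationary process $(X_1,X_2,X_3,\dots)$ has the same law as $(X_1,X_3,X_5,\dots)$. Then $X_1$ can be predicted from $(X_i)_{i\ge3}$ at least as well as from $(X_i)_{i\ge2}$, from $(X_i)_{i\ge5}$ at least as well as from $(X_i)_{i\ge3}$, and so on. If the remote future says nothing about $X_1$, then neither does $(X_i)_{i\ge2}$, and the process is i.i.d. In the general case the odd numbers are replaced by a random set, and the argument becomes the single inequality
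\[
d_n\le(1-p)\,d_n+p\,d_{n+1}.
\]
Here $d_n$ measures the dependence between $X_1$ and $(X_i)_{i\ge n}$, and $p>0$ is the proportion of elements $s\in S$ for which $s+1\notin S$.

The whole argument is in Section~\ref{sec proof}. Like that of~\cite{AD}, it uses two classical properties of systems with CPE. One, common to both proofs, is disjointness from systems of entropy zero. The other is triviality of the tail, which we use directly, whereas~\cite{AD} uses its consequence, mixing of all orders~\cite{Ro}. Each of our two properties takes only a few lines to prove, and we recall these proofs in Section~\ref{sec classical}.

\section{Preliminaries}\label{sec prelim}

\subsection{Normal and quasi-generic points}
Throughout, $\Lambda$ is a finite or countable alphabet, $\sigma$ is the left shift, and all measures are Borel probability measures. For a block $B\in\Lambda^k$, the cylinder $[B]\subset\Lambda^\N$ consists of the sequences that begin with $B$. Let $\mu$ be shift-invariant. A point $x\in\Lambda^\N$ is \emph{$\mu$-normal}, or \emph{generic} for $\mu$, if every block $B$ occurs in $x$ with limiting frequency $\mu([B])$. The measure $\mu$ is \emph{i.i.d.}\ (a Bernoulli shift) if $\mu([b_1,\dots,b_k])=\mu([b_1])\cdots\mu([b_k])$ for all blocks.

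For an infinite set $S=\{s_1<s_2<\cdots\}\subset\N$ we put $x|_S=(x_{s_1},x_{s_2},\dots)$. The set $S$ \emph{preserves} $\mu$-normality if $x|_S$ is $\mu$-normal for every $\mu$-normal $x$, and it \emph{destroys} $\mu$-normality if this happens for no $\mu$-normal $x$.

Over a finite alphabet, $x$ \emph{quasi-generates} a measure if that measure is the weak-star limit of the empirical measures $\frac1N\sum_{i=0}^{N-1}\delta_{\sigma^ix}$ along some sequence $N=N_\ell\to\infty$. Such limits are shift-invariant. A pair of sequences is treated as one sequence over the product alphabet.

\subsection{CPE and determinism}
A shift-invariant measure has \emph{completely positive entropy} (CPE) if every finite measurable partition that is nontrivial modulo null sets generates a process of positive entropy. Clearly, this property passes to factors.

We identify subsets of $\N$ with their indicator sequences in $\{0,1\}^\N$, and we write $y=\1_S$. The measures quasi-generated by $y$ are said to be \emph{derived from} $S$. If all of them have entropy zero, $S$ is \emph{deterministic}.

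\subsection{Tails and disjointness}
Let $\F_n$ be the $\sigma$-algebra on $\Lambda^\N$ generated by the coordinates $n,n+1,\dots$. A measure has \emph{trivial tail} if it takes only the values $0$ and $1$ on $\bigcap_n\F_n$. A \emph{joining} of two shift-invariant measures is a $(\sigma\times\sigma)$-invariant measure having them as its marginals.

If $\Lambda$ is \emph{finite} and $\mu$ has CPE, then the following hold.
\begin{itemize}
\item[(T)] The measure $\mu$ has trivial tail.
\item[(D)] If $\nu$ is a shift-invariant measure of entropy zero on $\{0,1\}^\N$, ergodic or not, then $\mu\times\nu$ is the only joining of $\mu$ and $\nu$.
\end{itemize}
These facts go back to Pinsker, Rokhlin and Sinai; see~\cite{RS,Pa}, and~\cite{Fu} for the language of joinings.

\subsection{Known ideas}
Applying (D) to the pair $(x,y)$ is the method of Weiss and Kamae. The average in Lemma~\ref{average} appears in~\cite{AD} as an upper bound for the lower frequency of their pattern; we obtain it from the opposite inequality, which needs no estimate for long gaps. The main new step is Lemma~\ref{rigid}. It is related in spirit to the reverse martingale proof, due to Aldous, of the de~Finetti--Ryll-Nardzewski theorem (see~\cite{Ry,Al} and \cite[Section~1.1]{Kal}). There, too, the future is pushed to infinity, but under the assumption that every subsequence has the law of the original process. Here we have only one identity, which holds on average.

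\section{The results}\label{sec results}

\subsection{Superficial sets}
\begin{defn}[\cite{AD}]
An infinite set $S\subset\N$ is \emph{superficial} if every measure derived from it is carried by the two constant sequences.
\end{defn}

A shift-invariant measure $\nu$ on $\{0,1\}^\N$ satisfies $\nu([1,0])=\nu([1])-\nu([1,1])=\nu([0,1])$. If this number is zero, then $\nu$-almost every sequence is constant. Hence every non-superficial set has a derived measure $\nu$ with
\begin{equation}\label{gap}
\nu([1,0])>0.
\end{equation}

\subsection{Main result}
We prove the main theorem of Abrams and Downarowicz with its original hypotheses.

\begin{thm}[{\cite[Theorem~9]{AD}}]\label{main}
Suppose that $\Lambda$ is finite or countable, and that a shift-invariant measure $\mu$ on $\Lambda^\N$ has CPE and is not i.i.d. If $S\subset\N$ is infinite, deterministic and non-superficial, then $S$ destroys $\mu$-normality.
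\end{thm}

The pattern constructed in~\cite{AD} is used there once more, to show that non-deterministic sets do not preserve normality for such measures \cite[Theorem~10]{AD} (the i.i.d.\ case of that theorem is quoted from Kamae). Non-deterministic sets are non-superficial, so this is covered by the following by-product of our proof.

\begin{thm}\label{second}
Let $\mu$ be as in Theorem~\ref{main}, and let $S$ be any infinite non-superficial set. For $\mu$-almost every $x$, the sequence $x|_S$ is not $\mu$-normal. In particular, $S$ does not preserve $\mu$-normality.
\end{thm}

\section{Destruction of normality for systems with CPE}\label{sec proof}

Let $\R$ be the family of infinite sets $R=\{r_1<r_2<\cdots\}\subset\N$ with $r_1=1$. For $R\in\R$ and a Borel set $E\subset\Lambda^\N$, put
\[
E_R=\{z\in\Lambda^\N: z|_R\in E\}.
\]
In the two lemmas, $\Lambda$ is finite and $\mu$ is shift-invariant. The first lemma says that if normality survives along $S$, then $\mu$ is unchanged by sampling along an independent random set.

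\begin{lem}\label{average}
Suppose that $(x,y)$ quasi-generates $\mu\times\nu$, where $y=\1_S$ and $\nu([1])>0$, and that $x|_S$ is $\mu$-normal. Then the measure $\rho=\nu(\,\cdot\mid[1])$ is carried by $\R$, and
\begin{equation}\label{fixed}
\mu(E)=\int\mu(E_R)\,d\rho(R)\qquad\text{for every Borel set }E\subset\Lambda^\N.
\end{equation}
\end{lem}

\begin{proof}
Poincar\'e recurrence gives $\rho(\R)=1$. The right side of~\eqref{fixed} is $\mu'(E)$, where the probability measure $\mu'$ is the image of $\mu\times\rho$ under $(z,R)\mapsto z|_R$.

Fix $B\in\Lambda^k$. Let $U\subset\Lambda^\N\times\{0,1\}^\N$ consist of the pairs $(z,R)$ such that $1\in R$, the set $R$ has at least $k$ elements, and $z$ reads $B$ along the first $k$ of them. The set $U$ is open, since it is a union of cylinders. The pair $(\sigma^{i-1}x,\sigma^{i-1}y)$ lies in $U$ exactly when $i=s_j$ for some $j$ and $B$ occurs in $x|_S$ at position $j$. So, along a sequence $(N_\ell)$ on which the empirical measures of $(x,y)$ tend to $\mu\times\nu$, the mass they give to $U$ tends to $\nu([1])\,\mu([B])$. As $U$ is open,
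\[
\nu([1])\,\mu([B])\ge(\mu\times\nu)(U)=\nu([1])\,\mu'([B]).
\]
Both $\mu([B])$ and $\mu'([B])$ sum to $1$ over $B\in\Lambda^k$, so equality holds for every $B$. Thus $\mu=\mu'$.
\end{proof}

\begin{lem}\label{rigid}
Suppose that $\mu$ has trivial tail and satisfies~\eqref{fixed} for a measure $\rho$ on $\R$ such that $p=\rho(\{R:2\notin R\})>0$. Then $\mu$ is i.i.d.
\end{lem}

\begin{proof}
Fix $a\in\Lambda$, write $A=[a]$, and define
\[
c(E)=\mu(A\cap E)-\mu(A)\mu(E),\qquad d_n=\sup_{E\in\F_n}|c(E)|\quad(n\ge2).
\]
By the reverse martingale theorem and triviality of the tail,
\[
d_n\le\big\|\mu(A\mid\F_n)-\mu(A)\big\|_{L^1(\mu)}\longrightarrow0.
\]
Since $r_1=1$, we have $(A\cap E)_R=A\cap E_R$. Applying~\eqref{fixed} to $A\cap E$ and to $E$, we get
\[
c(E)=\int c(E_R)\,d\rho(R).
\]
Let $n\ge2$ and $E\in\F_n$. Then $E_R\in\F_{r_n}$. We always have $r_n\ge n$, and $r_n\ge n+1$ if $2\notin R$. Therefore
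\[
d_n\le(1-p)\,d_n+p\,d_{n+1},
\]
that is, $d_n\le d_{n+1}$. As $d_n\to0$, it follows that $d_2=0$. By shift-invariance, this gives $\mu([a,B])=\mu([a])\,\mu([B])$ for every symbol $a$ and block $B$, so $\mu$ is i.i.d.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that both $x$ and $x|_S$ are $\mu$-normal.

Assume first that $\Lambda$ is finite. Choose a sequence $(N_\ell)$ along which $y=\1_S$ quasi-generates a measure $\nu$ satisfying~\eqref{gap}. Along a subsequence, $(x,y)$ quasi-generates a joining of $\mu$ and $\nu$. Since $S$ is deterministic, (D) shows that this joining is $\mu\times\nu$. Lemma~\ref{average} yields~\eqref{fixed}, with $p=\nu([1,0])/\nu([1])>0$. By (T) and Lemma~\ref{rigid}, $\mu$ is i.i.d., a contradiction.

If $\Lambda$ is infinite, take a block with $\mu([b_1,\dots,b_m])\ne\mu([b_1])\cdots\mu([b_m])$, and let $\pi$ be the coordinatewise map that merges all symbols other than $b_1,\dots,b_m$ into one. The image measure $\pi\mu$ has a finite alphabet, has CPE, and is not i.i.d. Moreover, $\pi$ sends each $\mu$-normal point $z$ to a $\pi\mu$-normal point. Indeed, the lower frequency of a block $C$ in $\pi(z)$ is at least $\sum_{\pi(B)=C}\mu([B])=\pi\mu([C])$; these bounds sum to $1$ over the finitely many blocks $C$ of a given length, so they are the exact frequencies. Thus $\pi(x)$ and $\pi(x)|_S=\pi(x|_S)$ are both $\pi\mu$-normal, contrary to the finite case.
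\end{proof}

Determinism served only to produce the product joining. For a typical $x$ this joining appears without any assumption on entropy, which gives the by-product.

\begin{proof}[Proof of Theorem~\ref{second}]
For the first assertion, the map $\pi$ lets us assume that $\Lambda$ is finite. Choose $\nu$ and $(N_\ell)$ as before. By (T), $\mu$ is mixing, so for each block $B$ the covariance of $\1_{[B]}\circ\sigma^i$ and $\1_{[B]}\circ\sigma^j$ tends to zero as $|i-j|\to\infty$. Expanding the square, we see that for every binary block $C$ the functions
\[
x\mapsto\frac1N\sum_{i=0}^{N-1}\big(\1_{[B]}(\sigma^ix)-\mu([B])\big)\,\1_{[C]}(\sigma^iy)
\]
tend to zero in $L^2(\mu)$. By a diagonal argument, they tend to zero almost everywhere along one subsequence of $(N_\ell)$, for all $B$ and $C$. So $(x,y)$ quasi-generates $\mu\times\nu$ for almost every $x$. For such $x$, Lemmas~\ref{average} and~\ref{rigid} show that $x|_S$ is not $\mu$-normal.

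The second assertion follows because a measure with CPE is ergodic, so that almost every point is $\mu$-normal.
\end{proof}

\section{The two classical facts}\label{sec classical}

For completeness we recall standard proofs of (T) and (D), in a form that needs neither invertibility nor ergodicity. Nothing in this section is new. For a stationary finite-valued process $Z=(Z_i)_{i\ge1}$, write $Z_m^n=(Z_m,\dots,Z_n)$. Its entropy is $h(Z)=\lim_n\frac1nH(Z_1^n)=H(Z_1\mid Z_2^\infty)$, so the chain rule gives
\begin{equation}\label{chain}
H(Z_1^n\mid Z_{n+1}^\infty)=n\,h(Z).
\end{equation}
Let $X$ be the coordinate process of a measure $\mu$ with CPE over a finite alphabet.

\begin{proof}[Proof of \textup{(T)}]
Let $E\in\bigcap_n\F_n$ and $Y_i=\1_E\circ\sigma^{i-1}$. Every $Y_i$ is a function of $X_{n+1}^\infty$, so by~\eqref{chain},
\[
H(X_1^n,Y_1^n)=H(Y_1^n)+H(X_1^n\mid Y_1^n)\ge H(Y_1^n)+n\,h(X).
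\]
Hence $h(X,Y)\ge h(Y)+h(X)$. But $h(X,Y)=h(X)$ by the Kolmogorov--Sinai generator theorem. So $h(Y)=0$, and CPE forces $\mu(E)\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of \textup{(D)}]
Let $(X,Y)$ be distributed according to a joining $\xi$ of $\mu$ and $\nu$. Since $h(Y)=0$, formula~\eqref{chain} shows that $Y_{n+1}^\infty$ determines all of $Y$ almost surely. Using~\eqref{chain} twice more,
\[
H(X_1^n\mid X_{n+1}^\infty,Y)=H(X_1^n,Y_1^n\mid X_{n+1}^\infty,Y_{n+1}^\infty)=n\,h(X,Y)\ge n\,h(X)=H(X_1^n\mid X_{n+1}^\infty).
\]
Conditioning cannot increase entropy, so equality holds, which means that $X_1^n$ and $Y$ are conditionally independent given $X_{n+1}^\infty$. Thus, for an event $G$ determined by $Y$, we have $\xi(G\mid X)=\xi(G\mid X_{n+1}^\infty)$ for all $n$. By (T) and the reverse martingale theorem, the right side tends to $\xi(G)$. So $X$ and $Y$ are independent.
\end{proof}

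\end{document}
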